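\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\ca}[1]{{\mathcal #1}}
\newcommand{\w}{\widetilde}
\newcommand{\NN}{\mathbb N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Acyclicity without compact domination]{Acyclicity of the infinitesimal
subgroup without compact domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berarducci proved that the infinitesimal subgroup $G^{00}$ of a definably
compact group $G$ in an o-minimal expansion of a field has the cohomology of a
point, and deduced that $G$ and the Lie group $G/G^{00}$ have the same
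cohomology. We give a short proof which uses neither measures nor compact
domination. It rests on one compactness argument, showing that every generic
set contains a set $AB^{-1}$ with $A$ and $B$ generic.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Berarducci \cite{B:09}, conjectured in \cite{B:07}: if $G$ is a definably
compact group in an o-minimal expansion of a field, then the space of types of
$G^{00}$ is acyclic. The original proof treats abelian groups by the compact
domination theorem of \cite{HP:11}, and definably simple groups by \cite{B:07}.
It then combines the two cases, using the structure theory of definable groups,
a description of the fibers of maps between spaces of types, and the
Vietoris--Begle theorem.

The division into cases became unnecessary when compact domination was proved
for all definably compact groups \cite{HPP:11}. The shortest earlier route that
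we know goes through Simon's proof of compact domination (see the introduction
of \cite{AB:18}). It starts from the theorem of \cite{HPP:08} that $G$ has
finitely satisfiable generics. One constructs a generically stable invariant
measure on $G$ \cite{HP:11,HPS:13}, proves that such a measure is smooth
\cite{S:12}, and derives compact domination from smoothness
\cite[Ch.~8]{S:15}. Of all this, acyclicity needs a single consequence,
isolated in \cite{B:09}: every generic set contains a coset of $G^{00}$.

We prove that consequence directly (Proposition \ref{product} and Lemma
\ref{coset}). Our starting point is the same theorem of \cite{HPP:08}, recalled
as Fact \ref{fsg}. It underlies all the proofs just mentioned, and we do not
reprove it. The three steps involving measures are replaced by an elementary
lemma on definable families and one application of saturation. The passage from
cosets to cohomology follows \cite{B:09}, and is included in full.

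Let us fix the setting. Throughout, $M$ is a $\kappa$-saturated o-minimal
expansion of a field in a language $L$, where $\kappa>2^\lambda$ and
$\lambda=|L|+\aleph_0$. {\bf Small} means of cardinality $<\kappa$. Definable
sets may have parameters, and a {\bf type-definable} set is an intersection of
a small number of them. By saturation, a small cover of a definable set by
definable sets has a finite subcover.

We fix a definably compact group $G$ of dimension $n$ in $M$. It carries the
group topology of \cite{P:88}, in which it is covered by finitely many
definable open charts, each definably homeomorphic to an open subset of $M^n$.
Among the type-definable subgroups of $G$ of small index there is a least one,
the {\bf infinitesimal subgroup} $G^{00}$, and it is normal \cite{BOPP:05}.
Write $\pi\colon G\to\Gamma=G/G^{00}$ for the projection. The closed sets of
the {\bf logic topology} on $\Gamma$ are those with type-definable preimage.

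A subset of $G$ is called {\bf generic} if it is definable and $G$ is the union
of finitely many of its left translates. Left and right translates of a generic
set are clearly generic. By saturation, so is any definable superset of
$G^{00}$. To say that $G$ has finitely satisfiable generics amounts to the
following.

\begin{fact}[{\cite[Thm.~8.1, Prop.~4.2 and Rem.~4.4]{HPP:08}}]\label{fsg}
\leavevmode
\begin{enumerate}
\item If a finite union of definable subsets of $G$ is generic, then so is one
of these subsets.
\item Some set $S\subset G$ of cardinality at most $\lambda$ meets every
generic set.
\end{enumerate}
\end{fact}

One can take $S=G(M_0)$, where $M_0\prec M$ has cardinality at most $\lambda$
and contains the parameters of $G$. We keep $S$ fixed.

\section{Generic sets}

A {\bf definable family} is a collection $\{X_t\mid t\in T\}$ such that $T$ and
$\{(t,x)\mid t\in T,\ x\in X_t\}$ are definable. The point of the first lemma
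is that $\ca D$ does not depend on $m$. The lemma is known: it is a form of the
distality of o-minimal structures (see \cite[Thm.~21]{CS:15} and
\cite[\S2]{CGS:20}). The proof is a bare version of the cylindrical
decompositions of \cite{CEGS:91} and \cite{Ba:10}.

\begin{lemma}\label{uniform}
For every definable family $\ca F$ of subsets of $M^d$ there is a definable
family $\ca D$ such that, for all $m\geq1$ and $X_1,\ldots,X_m\in\ca F$, the
set $X_1\cap\cdots\cap X_m$ is a finite union of members of $\ca D$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ take $\ca D=\ca F$. Let $d>0$, and write
$X(u)\subset M$ for the fiber of $X\subset M^d$ over $u\in M^{d-1}$. By
o-minimality the number of convex components of $X(u)$ is bounded independently
of $X\in\ca F$ and $u$. Cut each $X\in\ca F$ into pieces, the $r$-th piece
consisting of the $r$-th component from the left (if there is one) of every
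fiber. The pieces form a definable family. Since intersection distributes over
union, we may replace $\ca F$ by this family, and so assume that all fibers are
convex.

The sets
\[
E(X,Y,W)=\{u\in M^{d-1}\mid X(u)\cap Y(u)\subset W(u)\},
\qquad X,Y,W\in\ca F,
\]
form a definable family. Let $\ca D'$ be the family obtained from it by
induction. The intersection of finitely many convex subsets of $M$ is already
the intersection of two of them: take one whose upward closure is smallest and
one whose downward closure is smallest. Hence, given $X_1,\ldots,X_m\in\ca F$,
the sets $E_{ij}=\bigcap_{k=1}^m E(X_i,X_j,X_k)$ cover $M^{d-1}$, and
\[
X_1\cap\cdots\cap X_m=\bigcup_{i,j}\bigl(X_i\cap X_j\cap(E_{ij}\times M)\bigr).
\]
Each $E_{ij}$ is a finite union of members of $\ca D'$. So we can let $\ca D$
consist of the sets $X\cap Y\cap(D\times M)$ with $X,Y\in\ca F$ and
$D\in\ca D'$.
\end{proof}

We come to the main step.

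\begin{proposition}\label{product}
If $X\subset G$ is generic, there are generic sets $A$ and $B$ with
$AB^{-1}\subset X$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{uniform} to the family of all left translates of $X$ and of
$G\setminus X$. We obtain a definable family $\{D_t\mid t\in T\}$, and after
shrinking $T$ we may assume that each $D_t$ is a non-empty subset of $G$. Put
\[
A_t=\{g\in G\mid gD_t\subset X\},
\]
and say that $g\in G$ {\bf splits} $D_t$ if $gD_t$ meets both $X$ and
$G\setminus X$. We claim that for every $t\in T$,
\begin{equation}\label{dichotomy}
\text{$A_t$ is generic, or some element of $S$ splits $D_t$.}
\end{equation}
Indeed, pick $a\in D_t$. Every element of the generic set $Xa^{-1}$ either lies
in $A_t$ or splits $D_t$. If $A_t$ is not generic, then the set of elements
splitting $D_t$ is generic by Fact \ref{fsg}(1), and so meets $S$ by Fact
\ref{fsg}(2).

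According to \eqref{dichotomy}, $T$ is covered by the definable sets
\begin{align*}
&\{t\in T\mid \text{some $k$ left translates of $A_t$ cover $G$}\}
 &&(k\in\NN),\\
&\{t\in T\mid \text{$s$ splits $D_t$}\} &&(s\in S).
\end{align*}
By saturation finitely many of them suffice. Thus there is a finite non-empty
$S_0\subset S$ such that \eqref{dichotomy} holds for all $t\in T$ with $S_0$ in
place of $S$.

Partition $G$ into the atoms of the Boolean algebra generated by the sets
$s^{-1}X$ with $s\in S_0$. By the choice of our family, each atom is a finite
union of sets $D_t$. Therefore $G=D_{t_1}\cup\cdots\cup D_{t_r}$, where no
$D_{t_i}$ is split by an element of $S_0$. It follows that every $A_{t_i}$ is
generic. The sets $D_{t_i}^{-1}$ also cover $G$, so by Fact \ref{fsg}(1) one of
them is generic. For this $i$ take $A=A_{t_i}$ and $B=D_{t_i}^{-1}$.
\end{proof}

\begin{remark}
Proposition \ref{product} is a qualitative form, for the relation
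$xy^{-1}\in X$, of the strong Erd\H{o}s--Hajnal theorem of Chernikov and
Starchenko \cite[Thm.~3.1]{CSt:18}. The idea of decomposing with respect to a
finite test set comes from the cutting argument used there, where the test set
is an $\varepsilon$-net for a generically stable measure. Here saturation
supplies it.

The proposition is not a formal consequence of Fact \ref{fsg}. The additive
group of an algebraically closed field satisfies both clauses of that fact, its
generic sets being the cofinite ones, but the proposition fails for the
complement of a point.
\end{remark}

The next lemma is the usual stabilizer argument, as in
\cite[Cor.~4.3]{HPP:08}.

\begin{lemma}\label{coset}
If $A$ and $B$ are generic, then $G^{00}c\subset AB^{-1}$ for some $c\in G$.
\end{lemma}

\begin{proof}
Finitely many left translates of $B$ cover $A$, so by Fact \ref{fsg}(1) there
is $c\in G$ such that $Y=A\cap cB$ is generic. Let
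\[
H=\{h\in G\mid hY\mathbin\triangle Y\text{ is not generic}\}.
\]
This is a subgroup by Fact \ref{fsg}(1). It is type-definable, being given by
the conditions ``no $k$ left translates of $hY\mathbin\triangle Y$ cover $G$''
for $k\in\NN$. If $gY\cap S=g'Y\cap S$, then $gY\mathbin\triangle g'Y$ is not
generic by Fact \ref{fsg}(2), that is, $g^{-1}g'\in H$. So $H$ has index at
most $2^\lambda$, and consequently contains $G^{00}$. As $Y$ is generic, $hY$
meets $Y$ for every $h\in H$. Thus
$G^{00}\subset YY^{-1}\subset AB^{-1}c^{-1}$.
\end{proof}

By a {\bf ball} we mean a definable open subset of $G$ which is definably
homeomorphic to $M^n$. Translates of balls are balls. We now move a generic
cell to the identity, as is done in \cite[Thm.~2.2]{B:09} for compactly
dominated groups.

\begin{theorem}\label{balls}
For every definable $U$ with $G^{00}\subset U\subset G$ there is a ball $C$
with $G^{00}\subset C\subset U$.
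\end{theorem}

\begin{proof}
Since $G^{00}$ is a type-definable subgroup, saturation gives a definable
$V\supset G^{00}$ with $VV^{-1}\subset U$. Apply cell decomposition to the part
of $V$ lying in each chart. As $V$ is generic, one of the finitely many
resulting cells, say $X$, is generic. Then $\dim X=n$, so $X$ is an open cell
of its chart. Because $M$ expands a field, an open cell is definably
homeomorphic to $M^n$, so $X$ is a ball.

By Proposition \ref{product} and Lemma \ref{coset} there is $c\in G$ with
$G^{00}c\subset X$. In particular $c\in V$, and therefore
$G^{00}\subset Xc^{-1}\subset VV^{-1}\subset U$. Take $C=Xc^{-1}$.
\end{proof}

\section{Types}

For a definable set $X$, we denote by $\w X$ the set of complete types over $M$
which concentrate on $X$. The sets $\w U$, for $U$ definable and open in $X$,
are a basis of the {\bf spectral topology}. It makes $\w G$ a spectral space in
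which these basic open sets are quasi-compact \cite{P:88b}. A definable
homeomorphism induces a homeomorphism of the corresponding spaces of types.

For a type-definable $Y\subset G$, let $\w Y$ be the subspace of $\w G$
consisting of the types which contain every definable superset of $Y$. If
$Y=\bigcap_iY_i$ is any presentation as a small intersection of definable sets,
then $\w Y=\bigcap_i\w{Y_i}$ by saturation. So this is the space considered in
\cite{B:09}.

For $y\in\Gamma$ let $\ca B_y$ be the set of balls containing the coset
$\pi^{-1}(y)$. Translating Theorem \ref{balls}, we see that every definable
superset of $\pi^{-1}(y)$ contains a member of $\ca B_y$. Hence $\ca B_y$ is
non-empty and downward directed, and
\begin{equation}\label{intersection}
\w{\pi^{-1}(y)}=\bigcap_{C\in\ca B_y}\w C .
\end{equation}

\section{Cohomology}

Fix an arbitrary abelian group $Z$. We write $H^*(P)$ for the sheaf cohomology
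of a topological space $P$ with constant coefficients $Z$. The o-minimal
cohomology of a definable or type-definable set $Y$ is by definition
$H^*(\w Y)$. The space $P$ is {\bf acyclic} if the natural map $Z\to H^0(P)$ is
an isomorphism and $H^q(P)=0$ for all $q>0$.

Two standard facts will be used. The first is the homotopy axiom of o-minimal
sheaf cohomology, applied to the contraction $(x,t)\mapsto tx$ of $M^n$.

\begin{fact}[\cite{EJP:06}]\label{homotopy}
The space $\w{M^n}$ is acyclic. Hence so is $\w C$ for every ball $C$.
\end{fact}

The second is the continuity of sheaf cohomology on spectral spaces.

\begin{fact}[{\cite[Tag 0A37]{Stacks}; compare \cite[Thm.~3.1]{De:85}}]
\label{limit}
Let $(P_i)$ be a downward directed family of quasi-compact open subsets of a
spectral space. Then restriction induces an isomorphism
$\varinjlim_iH^*(P_i)\cong H^*(\bigcap_iP_i)$.
\end{fact}

\section{Acyclicity}

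Recall that $G$ is any definably compact group, that $M$ is any sufficiently
saturated o-minimal expansion of a field, and that the coefficient group is
arbitrary.

\begin{theorem}\label{acyclic}
The space $\w{G^{00}}$ is acyclic.
\end{theorem}

\begin{proof}
Let $e$ be the identity of $\Gamma$. By \eqref{intersection} and Fact
\ref{limit},
\[
H^*(\w{G^{00}})\cong\varinjlim_{C\in\ca B_e}H^*(\w C).
\]
By Fact \ref{homotopy} each term vanishes in positive degrees and equals $Z$ in
degree $0$, where the transition maps are the identity.
\end{proof}

We finish by deriving the comparison of $G$ with $\Gamma$ given in \cite{B:09}.
The sets $\w{\pi^{-1}(y)}$, for $y\in\Gamma$, partition $\w G$. They are
disjoint because disjoint type-definable sets have disjoint definable
supersets. If a type $p$ lay in none of them, each coset would have a definable
superset not belonging to $p$, and finitely many of these would cover $G$,
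which is impossible. Let $\Psi\colon\w G\to\Gamma$ be the map with
$\Psi^{-1}(y)=\w{\pi^{-1}(y)}$. It assigns to a type the coset of its
realizations.

\begin{corollary}
The map $\Psi$ is continuous, and
\[
\Psi^*\colon H^*(G/G^{00})\longrightarrow H^*(\w G)
\]
is an isomorphism.
\end{corollary}

\begin{proof}
For definable $X\subset G$ we have $\Psi(\w X)\subset\pi(X)$: if
$y\notin\pi(X)$, every type in $\Psi^{-1}(y)$ contains $G\setminus X$.

Fix $y\in\Gamma$. If $O$ is an open neighborhood of $y$, then
$\pi^{-1}(\Gamma\setminus O)$ is type-definable and disjoint from
$\pi^{-1}(y)$, hence disjoint from some $C\in\ca B_y$. So
$\Psi^{-1}(y)\subset\w C\subset\Psi^{-1}(O)$, which proves that $\Psi$ is
continuous. Conversely, given $C\in\ca B_y$, put
$O=\Gamma\setminus\pi(G\setminus C)$. This set contains $y$, it is open because
$(G\setminus C)G^{00}$ is type-definable by saturation, and
$\Psi^{-1}(O)\subset\w C$.

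The two families of open sets $\Psi^{-1}(O)$ and $\w C$ are thus mutually
cofinal, so the higher direct images of the constant sheaf have stalks
\[
(R^q\Psi_*Z)_y=\varinjlim_{O\ni y}H^q(\Psi^{-1}(O))
=\varinjlim_{C\in\ca B_y}H^q(\w C).
\]
By Fact \ref{homotopy}, the natural map $Z\to\Psi_*Z$ is an isomorphism and
$R^q\Psi_*Z=0$ for $q>0$. The Leray spectral sequence
$H^p(\Gamma;R^q\Psi_*Z)\Rightarrow H^{p+q}(\w G)$, which exists for any
continuous map \cite[II.4.17]{Go:58}, now shows that $\Psi^*$ is an
isomorphism.
\end{proof}

Since $\Gamma$ is a compact Lie group \cite{BOPP:05}, the left-hand side is
also its singular cohomology.

\end{document}
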